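\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\uN}{\mathfrak{u}(N)}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}{\mathrm{op}}

\title{Free energies of the unitary Brownian motion\\ from the inequalities of Bernstein and Markov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

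\begin{abstract}
We give a short proof of Dahlqvist's theorem on the Laplace transforms of traces of polynomials in independent unitary Brownian motions. Bernstein's inequality, applied to a Burgers equation, bounds the cumulants uniformly in the dimension. Markov's inequality then turns this bound into a rate of convergence. The argument also expands the free energy to all orders in $1/N^2$, on a disc that contains the original one.
\end{abstract}

\section{Introduction}

This note is concerned with the trace of a non-commutative polynomial in independent Brownian motions on $\Un(N)$, when $N$ is large. Such traces satisfy a law of large numbers \cite{Biane,Rains,Xu,Levy} and have Gaussian fluctuations \cite{LM,CK}. Dahlqvist \cite{D} proved a finer result: after division by an explicit exponential factor, their Laplace transforms converge on a complex disc. Our purpose is to derive this theorem from two classical inequalities on functions of one variable.

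\medskip

\textbf{Free energies of matrix models:} For small self-adjoint potentials, the logarithm of the partition function is well understood when the reference measure is the Haar measure \cite{CGM,GN} or the Gaussian one \cite{PS}. A complex coupling raises a further difficulty, since the partition function may vanish. In the Brownian case the result is as follows.

Fix $t\in\R_+^q$ and let $U_{1,\cdot},\ldots,U_{q,\cdot}$ be independent Brownian motions on $\Un(N)$, scaled as in section \ref{s:def}. A non-commutative polynomial is a finite sum $V=\sum_w V(w)\,w$, with complex coefficients, over words $w$ in the letters $x_j^{\pm1}$, $1\le j\le q$. If $n_j(w)$ counts the letters of $w$ equal to $x_j$ or $x_j^{-1}$, we set
\[
|w|_t=\Big(\sum_{j=1}^q t_j\,n_j(w)^2\Big)^{1/2},\qquad
\delta=\max_{V(w)\ne0}|w|_t,\qquad \|V\|_1=\sum_w|V(w)|,
\]
and
\[
Z_N(z)=\esp\big[e^{zN\Tr V(U_{1,t_1},\ldots,U_{q,t_q})}\big],\qquad
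r=\frac1{2e\,\delta^2\,\|V\|_1}\in(0,\infty].
\]

\begin{thm}\label{main}
For every $N\ge1$, the function $Z_N$ has no zero in $D_r=\{z\in\C:|z|<r\}$. There are analytic functions $\vp_0,\vp_1,\ldots$ on $D_r$ such that, for every $G\ge0$, the logarithm of $Z_N$ vanishing at $0$ satisfies
\begin{equation}\label{expansion}
\frac1{N^2}\log Z_N(z)=\sum_{0\le g<G}\frac{\vp_g(z)}{N^{2g}}+O(N^{-2G}),
\end{equation}
uniformly on compact subsets of $D_r$. In particular, $\psi_N=\log Z_N-N^2\vp_0$ is analytic on $D_r$ and, uniformly on compact subsets, as $N\to\infty$,
\[
e^{\psi_N(z)}=\esp\big[e^{zN\Tr V(U_{1,t_1},\ldots,U_{q,t_q})-N^2\vp_0(z)}\big]\longrightarrow e^{\vp_1(z)}.
\]
\end{thm}

The last assertion is \cite[Theorem 1.1]{D}. It is proved there on the disc of radius $\big(2e\delta^2\sum_w\lambda_t(w)|V(w)|\big)^{-1}$, where the weights $\lambda_t(w)\ge1$ grow exponentially with the length of $w$. That disc is contained in $D_r$.

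When $V$ is self-adjoint, let $\mu_{N,V}$ be the probability measure with density proportional to $e^{N\Tr V}$ with respect to the law of $(U_{j,t_j})_{j\le q}$. We shall deduce the following form of \cite[Theorem 1.2]{D}.

\begin{thm}\label{pot}
Let $V$ be self-adjoint and let $W$ be any polynomial. Assume that $2e\gamma^2\|V\|_1<1$, where $\gamma$ is the largest value of $|w|_t$ over the words of $V$ and $W$. Then, under $\mu_{N,V}$, $\frac1N\Tr W$ converges in probability to a constant. If $W$ is self-adjoint, $\Tr W$ minus its mean converges in law to a Gaussian variable.
\end{thm}

\textbf{Method and earlier work:} The only proof of the theorem that we know is the original one. It sets up a cut-and-join differential system for cumulants indexed by partitioned words. It then bounds these cumulants by sums over trees, through tensor-valued cumulants and a Duhamel expansion along chains of partitions. A second and harder estimate controls their $N^{-2}$ correction, and uses Biane's computation of the spectrum of the free multiplicative Brownian motion. From \cite{D} we keep the plan of estimating Taylor coefficients, and the form of the tree bound. None of its lemmas is used.

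Here the tree bound is an induction of a few lines: the gradient of the free energy solves a Burgers equation, and Bernstein's inequality controls the non-linear term in operator norm. The second estimate needs no further information on cumulants, because a general interpolation lemma deduces it, at all orders, from the first one and a crude bound on moments.

Several ideas are borrowed. The Burgers equation comes from the Hopf--Cole transformation \cite{Hopf}. Obtaining tree bounds by majorizing a Hamilton--Jacobi flow is due to Brydges and Kennedy \cite{BK}, and such flows were applied to matrix models in \cite{Jekel}. The computation in Lemma \ref{moments} is standard \cite{Rains,Levy,DHK}, and the resulting bound is the analogue for moments of the rough estimate in \cite[\S4.1]{D}. Lemma \ref{interp} is an instance of the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}; see \cite{MPV} for its use beyond rational functions. Collins and Nagatsu \cite{CN} applied that method to cumulants of Gaussian and Haar matrices, and obtained formal expansions of free energies. What we add is the use of Bernstein's inequality in the Burgers equation, and the combination of the two steps.

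\medskip

\textbf{Organisation of the paper:} Section 2 fixes the notation and recalls the two inequalities. Section 3 gives two descriptions of the cumulants, and section 4 the estimates that follow from them. The theorems are proved in section 5. The results of \cite{D} on the Yang--Mills measure are not discussed.

\tableofcontents

\section{Unitary Brownian motion and polynomial functions}\label{s:def}

\subsection{Definition and heat semigroup}

We write $\tr=\frac1N\Tr$ and give the space $\uN$ of skew-Hermitian matrices the scalar product $-N\Tr(XY)$. When $E$ runs through an orthonormal basis, any $A\in M_N(\C)$ satisfies
\begin{equation}\label{magic}
\sum_E\tr(AE)\,E=-N^{-2}A,\qquad \sum_E EAE=-\tr(A)\,\Id .
\end{equation}
The first identity is the expansion of $A$ in the basis. For matrix units it reads $\sum_EE_{ab}E_{cd}=-N^{-1}1_{\{a=d,\,b=c\}}$, which gives the second one. The Brownian motion on $\Un(N)$ solves $dU_s=U_s\,dK_s-\frac12U_s\,ds$, with $U_0=\Id$, where $K$ is the standard Brownian motion of the Euclidean space $\uN$. Its law is invariant under conjugation.

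We absorb the times $t_j$ into the derivatives. For a smooth function $F$ on $\Un(N)^q$, scalar or vector-valued, and $X\in\uN^q$, let
\[
\partial_XF(U)=\frac{d}{d\ep}\Big|_{\ep=0}F\big(U_1e^{\ep\sqrt{t_1}X_1},\ldots,U_qe^{\ep\sqrt{t_q}X_q}\big).
\]
This is extended by $\C$-linearity to $X\in M_N(\C)^q$. If $X$ depends on $U$, then $\partial_XF(U)$ stands for $(\partial_{X(U)}F)(U)$. Let $\Bc$ be the basis of $\uN^q$ obtained by placing an orthonormal basis in each factor, and set
\[
\Delta=\sum_{E\in\Bc}\partial_E^2,\qquad B_s=(U_{j,st_j})_{1\le j\le q},\qquad P_sF(U)=\esp[F(UB_s)].
\]
By It\^o's formula, $\frac{d}{ds}P_sF=\frac12P_s\Delta F=\frac12\Delta P_sF$. Being an average, $P_s$ contracts the supremum norm $\|\cdot\|_\infty$, whatever the norm on the target space. Conjugation invariance gives $P_sF(U)=\esp[F(B_sU)]$, so $P_s$ commutes with $\partial_X$ for every constant $X$.

We equip $M_N(\C)^q$ with the norm $\|X\|=(\sum_j\|X_j\|_\op^2)^{1/2}$, and define the gradient of a scalar function by
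\[
\nabla F=(\nabla_1F,\ldots,\nabla_qF)=N^2\sum_{E\in\Bc}(\partial_EF)\,E\in M_N(\C)^q.
\]
For scalar $F$ and $H$, orthonormality gives
\begin{equation}\label{pairing}
\partial_{\nabla F}H=N^2\sum_{E\in\Bc}\partial_EF\,\partial_EH=-\sum_j\tr(\nabla_jF\,\nabla_jH),
\quad\text{so}\quad |\partial_{\nabla F}H|\le\|\nabla F\|\,\|\nabla H\|.
\end{equation}

\subsection{Two classical inequalities}

We use the following results, both valid for complex coefficients.

\medskip
\noindent\emph{Bernstein's inequality} \cite[Chapter 11]{Boas}. If $f(x)=\sum_\lambda a_\lambda e^{i\lambda x}$ is a finite sum with real frequencies $|\lambda|\le\sigma$, then $\sup_\R|f'|\le\sigma\sup_\R|f|$.

\medskip
\noindent\emph{Markov's inequality} \cite[\S5.1]{BE}. If $p$ is a polynomial of degree at most $k$ and $I$ is a compact interval of length $\ell>0$, then $\sup_I|p'|\le2k^2\ell^{-1}\sup_I|p|$.

\medskip

Consider the monomials in the entries of the matrices $U_j$ and $\overline U_j$, and let $n_j$ be the number of factors coming from $U_j$ or $\overline U_j$. For $\rho\ge0$, let $\Pc_\rho$ be the span of the monomials with $\sum_jt_jn_j^2\le\rho^2$. The triangle inequality gives $\Pc_\rho\Pc_{\rho'}\subset\Pc_{\rho+\rho'}$. Translations act by linear substitutions of the entries, so $\Pc_\rho$ is stable under $P_s$ and under $\partial_X$ for constant $X$.

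\begin{lem}\label{bern}
If $Y:\Un(N)^q\to M_N(\C)^q$ has its entries in $\Pc_\rho$, then for all $X\in M_N(\C)^q$,
\[
\|\partial_XY\|_\infty\le2\rho\,\|X\|\,\|Y\|_\infty .
\]
\end{lem}

\begin{proof}
Assume first that $X\in\uN^q$. Fix $U$ and a linear form $\xi$ of norm one on $M_N(\C)^q$. Diagonalizing the $X_j$ shows that
\[
\ep\longmapsto\xi\big(Y(U_1e^{\ep\sqrt{t_1}X_1},\ldots,U_qe^{\ep\sqrt{t_q}X_q})\big)
\]
is a finite sum of exponentials $e^{i\lambda\ep}$, where each monomial contributes real frequencies with $|\lambda|\le\sum_jn_j\sqrt{t_j}\|X_j\|_\op\le\rho\|X\|$. This function is bounded by $\|Y\|_\infty$. Bernstein's inequality, followed by a supremum over $\xi$ and $U$, gives $\|\partial_XY\|_\infty\le\rho\|X\|\|Y\|_\infty$. A general $X$ equals $X'+iX''$, with $X',X''\in\uN^q$ of norm at most $\|X\|$.
\end{proof}

\section{Free energy and cumulants}

Set $v(U)=\tr V(U)$, so that $Z_N(z)=\esp[e^{zN^2v(B_1)}]$. Near $z=0$ we write
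\[
N^{-2}\log Z_N(z)=\sum_{m\ge1}c_{m,N}\,z^m .
\]
Thus $m!\,c_{m,N}$ is $N^{m-2}$ times the $m$-th cumulant of $\Tr V$. If $\delta\|V\|_1=0$, then $v(B_1)$ is a constant independent of $N$ and Theorem \ref{main} is trivial. We therefore assume that $r<\infty$. The function $v$ satisfies
\begin{equation}\label{v}
v\in\Pc_\delta,\qquad\|v\|_\infty\le\|V\|_1,\qquad\|\nabla v\|_\infty\le\delta\|V\|_1 .
\end{equation}
To check the last bound, let $w$ be a word. By the Leibniz rule and cyclicity, $\partial_X\tr w=\sum_j\sqrt{t_j}\tr(A_jX_j)$, where $A_j$ is a signed sum of $n_j(w)$ unitary matrices. By (\ref{magic}), $\nabla_j\tr w=-\sqrt{t_j}A_j$, whence $\|\nabla\tr w\|\le|w|_t$.

\subsection{A Burgers equation}

Define formal power series in $z$, whose coefficients are smooth functions of $(s,U)$, by
\[
u=\sum_{m\ge0}\frac{(zN^2)^m}{m!}P_s(v^m),\qquad
F=\frac{\log u}{N^2}=\sum_{m\ge1}F_mz^m,\qquad
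Y=\nabla F=\sum_{m\ge1}Y_mz^m .
\]
Then $c_{m,N}=F_m(1,\Id)$, while $F_1=P_sv$ and $Y_1=P_s\nabla v$. Each $F_m$ is a linear combination of products $\prod_aP_s(v^{k_a})$ with $\sum_ak_a=m$. Hence $F_m$ and the entries of $Y_m$ belong to $\Pc_{m\delta}$.

\begin{lem}\label{burgers}
For $m\ge2$, with sums over $k,l\ge1$,
\[
F_m(s)=\frac12\int_0^sP_{s-\sigma}\sum_{k+l=m}(\partial_{Y_k}F_l)(\sigma)\,d\sigma,\qquad
Y_m(s)=\int_0^sP_{s-\sigma}\sum_{k+l=m}(\partial_{Y_k}Y_l)(\sigma)\,d\sigma .
\]
\end{lem}

\begin{proof}
The series $u=e^{N^2F}$ solves $\frac{d}{ds}u=\frac12\Delta u$. So does $\nabla u=N^2uY$, because $\nabla$ commutes with $P_s$. Expand both equations by the Leibniz rule and divide by $N^2u$. As $\partial_Eu=N^2u\,\partial_EF$ and $N^2\sum_E(\partial_EF)\,\partial_E=\partial_Y$, we get
\[
\frac{d}{ds}F=\frac12\Delta F+\frac12\partial_YF,\qquad
\frac{d}{ds}Y=\frac12\Delta Y+\partial_YY .
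\]
At $s=0$ we have $F=zv$, so $F_m$ and $Y_m$ vanish for $m\ge2$. It remains to extract the coefficient of $z^m$ and apply Duhamel's formula.
\end{proof}

\subsection{Dependence on the dimension}

\begin{lem}\label{moments}
For each $m\ge1$ there is an entire function $K_m$, independent of $N$, such that
\[
c_{m,N}=N^{2m-2}K_m(N^{-2}),\qquad\sup_{|h|\le1}|K_m(h)|\le2^{m-1}\|V\|_1^m\,e^{m^2\delta^2/2}.
\]
\end{lem}

\begin{proof}
Fix $n_1,\ldots,n_q$ and put $a=\sum_jt_jn_j^2$. Let $\Sc$ be the finite set of sequences of non-empty words that contain, in total, $n_j$ letters $x_j^{\pm1}$ for each $j$. For $S\in\Sc$, let $\tau_S=\prod_{w\in S}\tr w$.

If $E\in\Bc$ lies in the $j$-th factor, $\partial_E$ replaces $U_j$ by $\sqrt{t_j}\,U_jE$ and $U_j^{-1}$ by $-\sqrt{t_j}\,EU_j^{-1}$. So $\partial_E^2\tau_S$ is a sum of $n_j^2$ terms, each equal to $\pm t_j$ times $\tau_S$ with two copies of $E$ inserted. These copies lie either in one trace or in two, and by (\ref{magic}),
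\[
\sum_E\tr(EAEA')=-\tr A\,\tr A',\qquad\sum_E\tr(EA)\tr(EA')=-N^{-2}\tr(AA').
\]
After summation over $E$, each term becomes $\pm t_j\tau_{S'}$ or $\pm t_jN^{-2}\tau_{S'}$, with a sign and a sequence $S'\in\Sc$ that do not depend on $N$. (Words are not reduced, and factors $\tr\Id=1$ are dropped.) There are thus matrices $L$ and $D$, independent of $N$, with
\[
\Delta\tau_S=\sum_{S'\in\Sc}(L+N^{-2}D)_{S,S'}\,\tau_{S'},\qquad
\sum_{S'\in\Sc}\big(|L_{S,S'}|+|D_{S,S'}|\big)\le a .
\]
Since $\tau_S(\Id)=1$, solving the linear differential system for $(\esp[\tau_S(B_s)])_{S\in\Sc}$ shows that $\esp[\tau_S(B_1)]$ is the value at $h=N^{-2}$ of $\sum_{S'}(e^{(L+hD)/2})_{S,S'}$. This is an entire function of $h$, bounded by $e^{a/2}$ for $|h|\le1$.

Expanding $v^k$ gives products of traces with $a\le k^2\delta^2$. Hence $\esp[v(B_1)^k]=M_k(N^{-2})$, where $M_k$ is entire and bounded by $\|V\|_1^ke^{k^2\delta^2/2}$ on the unit disc. The series of the logarithm gives the announced formula for $c_{m,N}$, with
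\[
K_m=\sum_{p=1}^m\frac{(-1)^{p-1}}p\sum_{\substack{k_1+\cdots+k_p=m\\k_1,\ldots,k_p\ge1}}\frac{M_{k_1}\cdots M_{k_p}}{k_1!\cdots k_p!}.
\]
The bound follows, as there are $2^{m-1}$ terms and $k_1^2+\cdots+k_p^2\le m^2$.
\end{proof}

\section{Estimates on the cumulants}

\subsection{A bound uniform in the dimension}

Let $T_m=m^{m-1}/m!$, so that $m!\,T_m$ counts the rooted trees on $m$ labelled vertices. Removing an edge from such a tree leaves two rooted trees, with a marked vertex in the one containing the original root. This bijection, and then the symmetry between $k$ and $l$, give
\begin{equation}\label{trees}
(m-1)\,T_m=\sum_{k+l=m}l\,T_kT_l=\frac m2\sum_{k+l=m}T_kT_l .
\end{equation}
Moreover $T_m\le e^{m-1}$, because $T_{m+1}/T_m=(1+1/m)^{m-1}\le e$.

\begin{prop}\label{uniform}
For all $m,N\ge1$, we have $|c_{m,N}|\le\|V\|_1\,(2e\delta^2\|V\|_1)^{m-1}=\|V\|_1\,r^{1-m}$.
\end{prop}

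\begin{proof}
Put $\alpha=\delta\|V\|_1$. We show by induction that
\begin{equation}\label{grad}
\|Y_m(s)\|_\infty\le\alpha^m(2\delta s)^{m-1}T_m .
\end{equation}
For $m=1$ this follows from (\ref{v}). For $m\ge2$, Lemma \ref{bern} gives $\|\partial_{Y_k}Y_l\|_\infty\le2l\delta\|Y_k\|_\infty\|Y_l\|_\infty$. So by Lemma \ref{burgers} and (\ref{trees}),
\[
\|Y_m(s)\|_\infty\le\alpha^m(2\delta)^{m-1}\sum_{k+l=m}l\,T_kT_l\int_0^s\sigma^{m-2}\,d\sigma=\alpha^m(2\delta s)^{m-1}T_m .
\]
Now insert (\ref{pairing}) and (\ref{grad}) in the formula for $F_m$. For $m\ge2$,
\[
|c_{m,N}|\le\frac{\alpha^m(2\delta)^{m-2}}{2(m-1)}\sum_{k+l=m}T_kT_l=\|V\|_1\,(2\delta^2\|V\|_1)^{m-1}\,\frac{T_m}{2m}.
\]
We conclude with $T_m\le e^{m-1}$. Finally, $|c_{1,N}|\le\|v\|_\infty\le\|V\|_1$.
\end{proof}

\subsection{Expansion to all orders}

The bound of Lemma \ref{moments} grows like $e^{Cm^2}$, which is far too fast to be summed. The next lemma shows that only its logarithm matters.

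\begin{lem}\label{interp}
Let $k\ge1$ be an integer and $\Lambda=32k^6$. Let $f(h)=\sum_{g\ge0}a_gh^g$ be an entire function with $|f(h)|\le2^k$ for $|h|\le1$, and $|f(N^{-2})|\le1$ for all integers $N\ge1$. Then, for all $G\ge0$ and $N\ge1$,
\[
|a_G|\le5\Lambda^G,\qquad\Big|f(N^{-2})-\sum_{g<G}a_gN^{-2g}\Big|\le5\Lambda^GN^{-2G}.
\]
\end{lem}

\begin{proof}
Write $f=p+R$, where $p$ is the Taylor polynomial of order $k$. Cauchy's estimates give $|a_g|\le2^k$. Hence $|R(h)|\le1$ for $|h|\le\frac12$, and then $|R^{(G)}|\le G!\,4^G$ on $[0,\frac14]$.

Let $M=4k^2$ and $I=[0,M^{-2}]$. On $I$, Markov's inequality reads $\sup|p'|\le\Lambda\sup|p|$. Every point of $I$ lies within $M^{-3}$ of some $N^{-2}$ with $N\ge M$, and at these points $|p|\le2$. As $\Lambda M^{-3}=\frac12$, we get $\sup_I|p|\le2+\frac12\sup_I|p|$, that is, $\sup_I|p|\le4$. Iterating Markov's inequality,
\[
\frac1{G!}\sup_I|f^{(G)}|\le4\Lambda^G+4^G\le5\Lambda^G .
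\]
This bounds $a_G$ and, by Taylor's formula, proves the second inequality for $N\ge M$. If $N<M$, then $x=\Lambda N^{-2}\ge2$, and the left-hand side is at most $1+5\sum_{g<G}x^g\le5x^G$.
\end{proof}

\begin{prop}\label{allorders}
There are complex numbers $b_{m,g}$ and a constant $C$, depending only on $t$ and $V$, such that for all $m,N\ge1$ and $G\ge0$,
\[
\max\Big\{|b_{m,G}|,\ N^{2G}\Big|c_{m,N}-\sum_{g<G}b_{m,g}N^{-2g}\Big|\Big\}\le5\|V\|_1\,(Cm^{12})^G\,r^{1-m}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{moments} and Proposition \ref{uniform}, $K_m(N^{-2})=O(N^{2-2m})$ as $N\to\infty$. So $K_m$ vanishes at $0$ to order at least $m-1$, and
\[
h^{1-m}K_m(h)=\sum_{g\ge0}b_{m,g}h^g
\]
is entire. It equals $c_{m,N}$ at $h=N^{-2}$ and has the same modulus as $K_m$ on the unit circle. Divide it by $\|V\|_1r^{1-m}$. The resulting function is bounded by $1$ at each $N^{-2}$. By the maximum principle, on the unit disc it is bounded by
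\[
(2r\|V\|_1)^{m-1}e^{m^2\delta^2/2}\le2^{\kappa m^2},
\]
for an integer $\kappa\ge1$ depending only on $t$ and $V$. Apply Lemma \ref{interp} with $k=\kappa m^2$, and take $C=32\kappa^6$.
\end{proof}

\section{Applications}

\subsection{Convergence of the free energy}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{uniform}, $I_N(z)=\sum_mc_{m,N}z^m$ converges on $D_r$. The identity $Z_N=e^{N^2I_N}$ holds near $0$. Since $Z_N$ is entire, it holds on all of $D_r$, where $Z_N$ therefore has no zero.

By Proposition \ref{allorders}, each series $\vp_g(z)=\sum_mb_{m,g}z^m$ converges on $D_r$, and for $|z|\le\theta r$ with $\theta<1$,
\[
\Big|I_N(z)-\sum_{g<G}N^{-2g}\vp_g(z)\Big|\le\frac{5\,r\,\|V\|_1\,C^G}{N^{2G}}\sum_{m\ge1}m^{12G}\theta^m .
\]
This is (\ref{expansion}). For $G=2$ it gives $\psi_N=N^2(I_N-\vp_0)=\vp_1+O(N^{-2})$.
\end{proof}

\begin{rmk}
Proposition \ref{uniform} used nothing about $v$ beyond (\ref{v}). The absence of zeros in $D_r$ therefore persists when deterministic matrices of norm at most one are inserted between the letters of the words of $V$.
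\end{rmk}

\subsection{Traces under a potential and their fluctuations}

\begin{proof}[Proof of Theorem \ref{pot}]
Splitting $W$ into its real and imaginary parts does not increase $\gamma$, so we may assume that $W$ is self-adjoint. Choose $\ep_0>0$ such that $\theta=2e\gamma^2(\|V\|_1+\ep_0\|W\|_1)<1$. For complex $|\ep|<\ep_0$, let
\[
J_N(\ep)=\sum_{m\ge1}c_{m,N}(V+\ep W),
\]
where $c_{m,N}(V+\ep W)$ is the coefficient $c_{m,N}$ attached to the polynomial $V+\ep W$. Each term is a polynomial in $\ep$, bounded by $(\|V\|_1+\ep_0\|W\|_1)\theta^{m-1}$ according to Proposition \ref{uniform}. The functions $J_N$ are thus analytic and uniformly bounded. They converge pointwise by Theorem \ref{main} at $z=1$, and by Vitali's theorem so do their derivatives. Now
\[
\int e^{\ep N\Tr W}\,d\mu_{N,V}=e^{N^2(J_N(\ep)-J_N(0))}.
\]
Under $\mu_{N,V}$, the variable $\tr W$ therefore has mean $J_N'(0)$ and variance $N^{-2}J_N''(0)$, and it converges in probability to $\lim J_N'(0)$. Taking $\ep=iy/N$ with $y\in\R$, the characteristic function of $\Tr W-NJ_N'(0)$ at $y$ is $\exp\big(-\frac12y^2J_N''(0)+O(N^{-1})\big)$. This gives the Gaussian limit.
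\end{proof}

\end{document}
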